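\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\title{Rough positive currents from Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dVol}{\operatorname{dVol}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Filip and Tosatti used holomorphic dynamics to find nef $(1,1)$ classes with no smooth semipositive representative, on both projective and non-projective $K3$ surfaces. We give an elementary proof of their theorem, in which the examples are explicit classes on Kummer surfaces and the main tool is Liouville's theorem for subharmonic functions. Independently, we prove their finer non-smoothness results for eigencurrents of automorphisms, without Pesin theory or the theorem of Cantat \& Dupont.
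\end{abstract}

\maketitle

\section{Introduction}
On a compact K\"ahler manifold $X$, a class $[\alpha]\in H^{1,1}(X,\R)$ can be nonnegative in more than one sense. We will be concerned with two of them:
\begin{itemize}
\item[(1)] $[\alpha]$ is \emph{semipositive} if some smooth closed form $\alpha\geq 0$ represents it.
\item[(2)] $[\alpha]$ is \emph{nef} if it is a limit of K\"ahler classes.
\end{itemize}
An $\R$-divisor $D$ is called \emph{Hermitian semipositive}, or \emph{nef}, when $c_1(D)$ satisfies (1), or (2). Clearly $(1)\Rightarrow(2)$. The converse already fails on a ruled surface \cite{DPS}; see \cite{To} for the history.

On a $K3$ surface the converse does hold for rational classes and for big classes, i.e.\ those with $[\alpha]^2>0$ (see \cite[\S 1]{FT1}). The main theorem of Filip--Tosatti says that it does not hold for all classes:

\begin{theorem}[{\cite[Theorem 1.5]{FT1}}]\label{main}
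The following exist:
\begin{itemize}
\item[(a)] A non-projective $K3$ surface carrying a nef $(1,1)$ class which is not semipositive. This class is neither big nor rational.
\item[(b)] A projective $K3$ surface carrying a nef $\R$-divisor $D$ which is not Hermitian semipositive, and hence not numerically equivalent to any semiample $\R$-divisor.
\end{itemize}
\end{theorem}

In the earlier proofs the class is an eigenvector of an automorphism of positive entropy. For part (a), the proof in \cite{FT1} needs McMullen's $K3$ surfaces with a Siegel disc \cite{McM} and the ergodic theory developed by Cantat \cite{Ca}. For part (b) it needs the work of Ledrappier--Young \cite{LY} and the rigidity theorem of Cantat--Dupont \cite{CD}. A shorter route was found later in \cite[\S 3]{FT2}, where Yau's Ricci-flat metrics take the place of \cite{CD}. It still relies on \cite{Ca,LY} and on the existence of automorphisms that do not come from tori.

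Our proof uses no automorphisms and no special metrics. We take a torus $A=\C^2/\Lambda$ in which the lines $\{z=\mathrm{const}\}$ are dense. The form $i\,dz\wedge d\bar z$ descends to a current on the Kummer surface of $A$, and by Liouville's theorem there is no other closed positive current in its class. But an exceptional curve has local equation $s=z^2=0$, and there the potential $|z|^2=|s|$ is not smooth. The complete argument is in Section \ref{kummer}.

The uniqueness in this argument is not new. On the torus it is due to Cantat \cite[Remarque 2.3]{Ca} for Anosov foliations, and in general to Sibony--Soldatenkov--Verbitsky \cite[Proposition 1.2]{SSV}, who also mention that it yields such rigid currents on $K3$ surfaces. Fu--Ouyang \cite{FO} use a Kummer construction with non-dense lines to obtain irrational classes which \emph{are} semipositive. What we add is that the singularity along the exceptional curves already gives Theorem \ref{main}. This seems to have been overlooked, see Remark \ref{orbifold}.

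The currents just described are smooth on a Zariski open set. In \cite[Theorem 3.3]{FT1}, Filip and Tosatti refine their main theorem by showing that the currents in their dynamical examples are much rougher. In Section \ref{rough} we give a direct proof of this refinement too, with a stronger conclusion and no projectivity assumption (Theorem \ref{refined}). That section is not needed for Theorem \ref{main}.

\section{Positive currents on Kummer surfaces}\label{kummer}
This section contains the proof of Theorem \ref{main}.

Let $(z,w)$ be the coordinates on $\C^2$, let $A=\C^2/\Lambda$ be a complex torus, and let $X$ be its Kummer surface, the minimal resolution of $A/\pm1$. It is a $K3$ surface \cite[V.16]{BHPV}, with sixteen exceptional curves lying over the $2$-torsion points of $A$. If we center $(z,w)$ at such a point, a neighborhood of the corresponding curve is covered by the two charts $(z^2,w/z)$ and $(w^2,z/w)$.

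A Hermitian form $h\colon\C^2\to\R$ defines a closed real $(1,1)$ current $\eta_h$ on $X$, as follows. Away from the exceptional curves, $\eta_h$ is induced by the constant form $\ddbar h$ on $A$. Near an exceptional curve, the even function $h$ of the centered coordinates is a continuous function on $X$, and we let $\eta_h=\ddbar h$. Thus $\eta_h$ has continuous local potentials and depends linearly on $h$. We set
\[\eta:=\eta_{|z|^2}.\]

\begin{proposition}\label{key}
Suppose that the projection $z(\Lambda)$ is dense in $\C$. Then:
\begin{itemize}
\item[(i)] The class $[\eta]$ is nef, and $[\eta]^2=0$.
\item[(ii)] The current $\eta$ is positive and is not smooth.
\item[(iii)] There is no other closed positive current in $[\eta]$.
\end{itemize}
In particular, $[\eta]$ is nef and not semipositive.
\end{proposition}

\begin{proof}
(i) Let $h=|z|^2+\ve|w|^2$ with $\ve>0$. For small $\delta>0$, choose a smooth convex nondecreasing function $\rho$ which is constant near $0$ and has $\rho(t)=t$ for $t\geq\delta$. Replacing the potential $h$ by $\rho\circ h$ near each exceptional curve turns $\eta_h$ into a smooth semipositive form in the same class. So $[\eta_h]$ is nef, and pulling this form back to $A$ gives $[\eta_h]^2=\frac12\int_A(\ddbar h)^2$. Now let $\ve\to0$.

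(ii) The local potentials $|z^2|$ are moduli of holomorphic functions on $X$, so $\eta\geq0$. In the chart $(s,t)=(z^2,w/z)$ we have
\[\eta=\ddbar|s|=\frac{i\,ds\wedge d\bar s}{4|s|},\]
which is unbounded near $s=0$.

(iii) Write a closed positive current in $[\eta]$ as $\eta+\ddbar u$, where locally $u$ is a plurisubharmonic function minus a continuous one. Then $u$ is upper semicontinuous, and so bounded above on $X$. It lifts to a $\Lambda$-periodic function $v$ on $\C^2\setminus\frac12\Lambda$ such that $v+|z|^2$ is plurisubharmonic.

For $z$ outside the countable set $P=z(\frac12\Lambda)$, the function $v(z,\cdot)$ is subharmonic (or $\equiv-\infty$) and bounded above on all of $\C$. By Liouville's theorem it is a constant $f(z)$. The function $f$ on $\C\setminus P$ is upper semicontinuous and invariant under the dense group $z(\Lambda)$. Any $z\notin P$ is a limit of translates of any other $z'\notin P$, so $f(z)\geq f(z')$. By symmetry $f$ is constant. Hence $u$ is constant almost everywhere, and $\ddbar u=0$.
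\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the two lattices
\[
\Lambda_a=\{(m+\sqrt2\,\bar n,\ n): m,n\in\Z[i]\},\quad
\Lambda_b=\{(m+\sqrt2\,n,\ n): m,n\in\Z[i]\}.
\]
For both of them $z(\Lambda)=\Z[i]+\sqrt2\,\Z[i]$ is dense. By Proposition \ref{key}, the class $[\eta]$ is nef, not big and not semipositive. Consider two lattice vectors with $z$-coordinates $\sqrt2$ and $i$. A generic translate of the real $2$-torus that they span avoids the $2$-torsion points, and gives an integral cycle in $X$ on which $\eta$ has period $2\sqrt2$. So $[\eta]$ is not rational.

(a) Let $\Lambda=\Lambda_a$. We must show that $X$ is not projective. The blowup of $A$ at its $2$-torsion points is a finite cover of $X$, so it is enough to show that $A$ is not projective. The lattice contains
\[e=(1,0),\quad ie,\quad e_1=(\sqrt2,1),\quad e_2=(-i\sqrt2,i),\]
and $e_1+ie_2=2\sqrt2\,e$. Let $H$ be a Hermitian pairing on $\C^2$, linear in the first variable, with $\operatorname{Im}H(\Lambda,\Lambda)\subset\Z$. Since $e,ie\in\Lambda$, we have $H(\Lambda,e)\subset\Z[i]$. So both $H(e,e)$ and $2\sqrt2\,H(e,e)=H(e_1,e)+iH(e_2,e)$ lie in $\Z[i]$, which forces $H(e,e)=0$. Thus $A$ has no polarization.

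(b) Let $\Lambda=\Lambda_b$. The coordinates $z_1=z-\sqrt2\,w$ and $z_2=w$ identify $A$ with $E\times E$, where $E=\C/\Z[i]$, so $X$ is projective. With $z_3=z_1+z_2$ we have
\[|z|^2=|z_1+\sqrt2\,z_2|^2=(1-\sqrt2)|z_1|^2+(2-\sqrt2)|z_2|^2+\sqrt2\,|z_3|^2.\]
Each $z_j$ induces a holomorphic map $X\to E/\pm1\cong\mathbb{P}^1$; let $F_j$ be a fiber. The form $i\,d\zeta\wedge d\bar\zeta$ on $E$ descends to a measure of mass $1$ on $\mathbb{P}^1$. Comparing local potentials, we see that $\eta_{|z_j|^2}$ is its pullback, and so has class $c_1(F_j)$. Therefore $[\eta]=c_1(D)$ for
\[D=(1-\sqrt2)F_1+(2-\sqrt2)F_2+\sqrt2\,F_3,\]
and $D$ is nef and not Hermitian semipositive. Finally, the class of a semiample $\R$-divisor contains a nonnegative combination of pullbacks of Fubini--Study forms, so no such divisor is numerically equivalent to $D$.
\end{proof}

\begin{remark}\label{orbifold}
In example (b), the map $(z_1,z_2)\mapsto(3z_1+4z_2,\,2z_1+3z_2)$ multiplies $z$ by $3+2\sqrt2$. So $\eta$ is an eigencurrent of an automorphism that comes from a torus. In \cite[\S 3]{FT1} such currents are said to be smooth on $X$. They are smooth on the orbifold $A/\pm1$, but by Proposition \ref{key} (ii) not on its resolution.
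\end{remark}

\section{Nowhere smooth eigencurrents}\label{rough}
We now turn to the dynamical refinement of Theorem \ref{main}, beginning with the standard background.

\medskip
\noindent\textbf{Hyperbolic automorphisms.}
Let $X$ be a $K3$ surface with a K\"ahler form $\omega$ and a nonzero holomorphic $2$-form $\Omega$. An automorphism $T$ multiplies $\Omega$ by a constant of modulus $1$, so it preserves $\dVol=\Omega\wedge\overline\Omega$. We assume that $T$ is \emph{hyperbolic}, meaning that its spectral radius $\lambda$ on $H^{1,1}(X,\R)$ exceeds $1$. There are then nef eigenclasses $[\eta_\pm]$ with eigenvalues $\lambda^{\pm1}$ and $[\eta_+]\cdot[\eta_-]=1$, and
\begin{equation}\label{conv}
\lambda^{-n}(T^{-n})^*[\omega]\to b\,[\eta_-],\qquad b=[\omega]\cdot[\eta_+]>0.
\end{equation}
As recalled below, these classes contain closed positive currents $\eta_\pm$ with continuous potentials. We will use Cantat's theorem \cite[Theorem 6.1]{Ca} that the invariant probability measure $\mu=\eta_+\wedge\eta_-$ is ergodic.

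A \emph{Siegel disc} is an invariant open set on which $T$ is holomorphically conjugate to an irrational rotation of a bidisc. Following \cite{CD}, we call $T$ a \emph{Kummer example} if there is a bimeromorphic morphism $X\to A/G$ onto the quotient of a torus by a finite group, under which $T$ is induced by an affine automorphism of $A$ (see Remark \ref{group} about $G$).

\begin{theorem}[cf.\ {\cite[Theorem 3.3]{FT1}}]\label{refined}
Let $T$ be a hyperbolic automorphism of a $K3$ surface $X$.
\begin{itemize}
\item[(i)] Each class $[\eta_\pm]$ contains exactly one closed positive current $\eta_\pm$. It has continuous local potentials, and $T^*\eta_\pm=\lambda^{\pm1}\eta_\pm$.
\item[(ii)] Suppose that $T$ has a Siegel disc, or that $T$ is not a Kummer example. Then neither of $\eta_\pm$ is smooth near any point of its support. In particular, neither is smooth near a point of the support of $\mu$, nor on the complement of a proper analytic subset.
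\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{refined} (i)]
This part is due to Cantat \cite{Ca}, and the argument is the usual one. Take a smooth form $\gamma\in[\eta_+]$, write $\lambda^{-1}T^*\gamma=\gamma+\ddbar g$, and set $\eta_+=\gamma+\ddbar\sum_{n\geq0}\lambda^{-n}g\circ T^n$. This current has continuous potentials and satisfies $T^*\eta_+=\lambda\eta_+$. The set of functions $u$ with $\int_X u\dVol=0$ and $\eta_++\ddbar u\geq0$ is nonempty, as the class is nef, and it is bounded in $L^1$. It is preserved by $u\mapsto\lambda\,u\circ T^{-1}$, which multiplies the norm by $\lambda$. So this set is $\{0\}$. For $\eta_-$, use $T^{-1}$.
\end{proof}

Part (ii) needs two lemmas. The first is a form of Poincar\'e recurrence.

\begin{lemma}\label{weight}
Let $W\subset X$ be open and $T$-invariant. If $g\colon W\to[0,\infty]$ is measurable and $g\circ T=\lambda^sg$ with $s\neq0$, then $g\in\{0,\infty\}$ almost everywhere.
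\end{lemma}
\begin{proof}
The sets $\{\lambda^{k|s|}\leq g<\lambda^{(k+1)|s|}\}$, $k\in\Z$, are disjoint and all have the same volume, which must then be zero.
\end{proof}

\noindent\textbf{The contracted surface.}
Let $V$ be the union of the irreducible curves $C_j$ on which both classes $[\eta_\pm]$ vanish. It is $T$-invariant, and may be empty. By the Hodge index theorem and adjunction, the $C_j$ are finitely many $(-2)$-curves with negative definite intersection matrix. Contracting them gives a normal surface $Y$ whose singularities are rational double points, hence quotient singularities \cite[III.2, III.3, III.7]{BHPV}. The map $T$ acts on $Y$, and $Y_{\rm reg}=X\setminus V$. We measure lengths with a fixed orbifold Hermitian metric on $Y$. Its volume form is comparable to $\dVol$.

The currents $\eta_\pm$ have continuous local potentials on $Y$ too. Indeed, a singular point has a neighborhood whose preimage $N\subset X$ has $H^1(N,\mathcal O)=0$ and has $H_2(N,\R)$ spanned by some of the $C_j$. So $\eta_\pm$ have potentials on all of $N$, and by the maximum principle these are constant on the contracted fiber. Consequently $\eta_\pm$ can be pulled back by holomorphic maps into $Y$, and pullbacks converge when the maps converge locally uniformly.

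The second lemma combines Brody's reparametrization with an argument of Dinh--Sibony \cite{DS}. The same combination is used in \cite{CD,FT2}.

\begin{lemma}\label{brody}
There are $\ve,M>0$ such that every holomorphic map $\xi$ from the unit disc to $Y_{\rm reg}$ with $\int\xi^*(\eta_++\eta_-)\leq\ve$ satisfies $|\xi'(0)|\leq M$.
\end{lemma}
\begin{proof}
If not, Brody's reparametrization gives maps $\xi_k$ into $Y_{\rm reg}$, defined on discs exhausting $\C$, with $|\xi_k'|\leq2$, $|\xi_k'(0)|=1$ and $\int\xi_k^*(\eta_++\eta_-)\to0$. A subsequence converges to a map $\xi\colon\C\to Y$ with $\xi^*(\eta_++\eta_-)=0$. Lifting the $\xi_k$ near $0$ to an orbifold chart shows that $\xi$ is not constant.

By negative definiteness there is an effective divisor $Z$ supported on $V$ with $Z\cdot C_j<0$ for all $j$. The K\"ahler cone of $X$ is cut out of the positive cone by the $(-2)$-curves, whose walls are locally finite there \cite[Chapter 8]{Hu}. So $[\eta_+]+[\eta_-]-\delta c_1(Z)$ contains a K\"ahler form $\omega'$ for small $\delta>0$. This gives a function $\vp$, bounded above, with $\eta_++\eta_-+\ddbar\vp=\omega'$ on $X\setminus V$. Off the discrete set $\xi^{-1}(Y_{\rm sing})$ we get $\ddbar(\vp\circ\xi)=\xi^*\omega'$. Hence $\vp\circ\xi$ extends to a nonconstant subharmonic function on $\C$ which is bounded above, contradicting Liouville's theorem.
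\end{proof}

\begin{proposition}\label{rigid}
If $\eta_+$ is smooth and nonzero on some nonempty open set, then $T$ is a Kummer example and $\eta_+$ is smooth and nowhere zero on $X\setminus V$.
\end{proposition}

The idea is to stretch one coordinate chart, using $T$, until it becomes a covering by $\C^2$. Rescalings of this kind go back to the study of Latt\`es maps \cite{BL}. The use of invariant tensors in Step 1 is a familiar device from the rigidity theory of Anosov systems (cf.\ \cite{BFL,Gh}), and the function $p$ there measures the twist of a Monge--Amp\`ere foliation (cf.\ \cite{BK}).

\begin{proof}
Let $W$ be the set of points of $X\setminus V$ near which $\eta_+$ is smooth and nowhere zero. It is open, invariant and nonempty.

\medskip
\noindent\emph{Step 1: $W$ is covered by holomorphic charts $(z,w)$ in which}
\begin{equation}\label{flat}
\eta_+=i\,dz\wedge d\bar z,\qquad\Omega=dz\wedge dw.
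\end{equation}
Lemma \ref{weight}, applied to $\eta_+^2/\dVol$, shows that $\eta_+$ has rank one on $W$. So locally $\eta_+=i\alpha\wedge\bar\alpha$ and $\Omega=\alpha\wedge\beta$ for smooth $(1,0)$ forms $\alpha,\beta$, and $\alpha$ is unique up to a factor $e^{i\phi}$. Write $d\alpha=\tau\wedge\alpha+p\,\beta\wedge\bar\alpha+q\,\beta\wedge\bar\beta$. Then
\[0=d(\alpha\wedge\bar\alpha)=(\tau+\bar\tau)\wedge\alpha\wedge\bar\alpha+\beta\wedge\bar\beta\wedge(q\bar\alpha+\bar q\alpha).\]
Hence $q=0$, and after subtracting a multiple of $\alpha$ from $\tau$ we may assume that $\tau=i\theta$ with $\theta$ real. The identity $\alpha\wedge d\alpha=p\,\Omega\wedge\bar\alpha$ shows that $|p|$ is a well-defined continuous function on $W$, with $|p|\circ T=\lambda^{1/2}|p|$. By Lemma \ref{weight}, $p=0$.

The equation $d\alpha=i\theta\wedge\alpha$ now determines the real form $\theta$, and replacing $\alpha$ by a constant multiple of $e^{i\phi}\alpha$ changes it to $\theta+d\phi$. So $d\theta$ is a global $T$-invariant real form on $W$. Since $d\theta\wedge\alpha=0$, we have $d\theta=K\eta_+$ with $K\circ T=\lambda^{-1}K$. By Lemma \ref{weight} again, $K=0$. Locally we can therefore choose $\alpha$ with $\theta=0$. Then $\alpha=dz$ for a holomorphic function $z$, and $w$ is found by integration.

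\medskip
\noindent\emph{Step 2: $\mu=c\dVol$ on $W$, for a constant $c>0$.}
On $W$ write $\omega\wedge\eta_+=a\dVol$, where $a>0$ is integrable. By \eqref{conv} and Theorem \ref{refined} (i), we have weakly on $W$
\[(a\circ T^{-n})\dVol=\lambda^{-n}(T^{-n})^*\omega\wedge\eta_+\to b\mu.\]
By the ergodic theorem, the Ces\`aro means of $a\circ T^{-n}$ converge in $L^1(W)$ to an invariant function $f$ which is positive almost everywhere. So $b\mu=f\dVol$ on $W$, and $f$ is constant because $\mu$ is ergodic.

\medskip
\noindent\emph{Step 3: extending a chart in the $w$ direction.}
Call a holomorphic map $\xi$ from a disc (or from $\C$) to $W$ a \emph{leaf} if, in the charts \eqref{flat}, it is locally of the form $t\mapsto(z_0,w_0+e^{i\phi_0}t)$. This condition does not depend on the chart. By Step 2 and the continuity of potentials, every leaf satisfies
\begin{equation}\label{leaf}
\xi^*\eta_+=0,\qquad\xi^*\eta_-=c\,i\,dt\wedge d\bar t.
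\end{equation}
The germ of a leaf centered at $x\in W$ is unique up to rotation. Let $r(x)>0$ be the supremum of the radii of the discs to which it extends as a leaf. By continuous dependence for ODEs, $r$ is lower semicontinuous. A map $\xi$ is a leaf exactly when $t\mapsto T\xi(\lambda^{1/2}t)$ is one, so $r\circ T=\lambda^{-1/2}r$. By Lemma \ref{weight}, $r=\infty$ almost everywhere.

Let $\Psi\colon B\times B\to W$ be the inverse of a chart \eqref{flat}, with $B$ a disc centered at $0$. For almost every $z\in B$, the map $\Psi(z,\cdot)$ extends to a leaf $\C\to W$. By \eqref{leaf} and Lemma \ref{brody}, these leaves are uniformly Lipschitz. By Arzel\`a--Ascoli and the identity principle, $\Psi$ thus extends to a continuous map
\[\Psi\colon B\times\C\to Y\]
which is holomorphic in $w$ and satisfies \eqref{leaf} on every vertical line $\{z\}\times\C$.

This map is holomorphic. Indeed, for fixed $z_0$, the set of $w$ such that $\Psi$ is holomorphic near $(z_0,w)$ is open and nonempty. It is also closed, by Morera's theorem: in a local embedding of $Y$, the integrals $\oint\Psi(z,w)\,dz$ over small loops near $z_0$ are holomorphic in $w$, and they vanish on an open set.

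The analytic set $\Psi^{-1}(Y_{\rm sing})$ misses almost every vertical line and contains none, so it is discrete. On its complement $\Psi^*\Omega=dz\wedge dw$, by analytic continuation.

Now write $\Psi^*\eta_\pm=\ddbar u_\pm$ with $u_\pm$ continuous and plurisubharmonic. By \eqref{leaf}, the derivatives $\partial_w\partial_{\bar w}u_\pm$ are constants. So for every test function $\chi\geq0$ on $B$, the function
\[w\mapsto\int_Bu_\pm(\cdot,w)\,\ddbar\chi\]
is harmonic and nonnegative on $\C$. By Liouville's theorem it is constant. In other words, the measures $\sigma_\pm=\Psi(\cdot,w)^*\eta_\pm$ on $B$ do not depend on $w$. Taking $w=0$ gives $\sigma_+=i\,dz\wedge d\bar z$.

\medskip
\noindent\emph{Step 4: stretching in the $z$ direction.}
On $\lambda^{n/2}B\times\C$ define
\[\Phi_n(z,w)=T^n\Psi(\lambda^{-n/2}z,\lambda^{n/2}w).\]
On vertical lines, $\Phi_n^*\eta_+$ restricts to $0$ and $\Phi_n^*\eta_-$ to $c\,i\,dw\wedge d\bar w$. On horizontal discs, $\Phi_n^*\eta_+$ restricts to $i\,dz\wedge d\bar z$, while $\Phi_n^*\eta_-$ restricts to a measure whose mass on $\frac12\lambda^{n/2}B$ is $\lambda^{-n}\sigma_-(\frac12B)\to0$.

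All but countably many vertical and horizontal slices are mapped into $Y_{\rm reg}$, and we apply Lemma \ref{brody} to discs of a fixed small radius in these slices. It follows that there is a constant $M'$ such that, on any given ball, $\Phi_n$ is $M'$-Lipschitz for all large $n$. A subsequence therefore converges to an $M'$-Lipschitz holomorphic map $\Phi\colon\C^2\to Y$. If one diagonal coefficient of a positive $(1,1)$ current on $\C^2$ vanishes, then so do the mixed ones. Hence
\begin{equation}\label{limit}
\Phi^*\eta_+=i\,dz\wedge d\bar z,\qquad\Phi^*\eta_-=c\,i\,dw\wedge d\bar w.
\end{equation}
In particular $\Phi$ contracts no curve, and $S=\Phi^{-1}(Y_{\rm sing})$ is discrete.

\medskip
\noindent\emph{Step 5: conclusion.}
Off $S$ we have $|\Phi^*\Omega/(dz\wedge dw)|=1$, since the same holds for each $\Phi_n$. Together with the Lipschitz bound, this shows that both $D\Phi$ and its inverse are uniformly bounded on $\C^2\setminus S$. So every piecewise smooth path in $Y_{\rm reg}$ lifts, from any starting point, to a path of comparable length. Thus $\Phi\colon\C^2\setminus S\to Y_{\rm reg}$ is a covering, and it is universal since $S$ is discrete. By \eqref{limit}, $\eta_+$ is smooth and nowhere zero on $Y_{\rm reg}$.

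The deck group $\Gamma$ preserves the flat metric $\Phi^*(\eta_++\eta_-)$, so it is a discrete group of Euclidean isometries. It is cocompact because $Y_{\rm reg}$ has finite diameter. By Bieberbach's theorem, its translations form a lattice $\Lambda$ of finite index. Put $A=\C^2/\Lambda$ and $G=\Gamma/\Lambda$. The induced map $A/G\to Y$ is finite and bimeromorphic, hence an isomorphism since $Y$ is normal. A lift of $T$ multiplies the two forms \eqref{limit} by $\lambda^{\pm1}$, so it is affine. It normalizes $\Gamma$, hence also $\Lambda$, and so descends to $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined} (ii)]
Since we may replace $T$ by $T^{-1}$, it is enough to treat $\eta_+$. On a Siegel disc, some iterates $T^{n_k}$ with $n_k\to\infty$ tend to the identity. There $\lambda^{n_k}\eta_+\to\eta_+$, so $\eta_+$ vanishes on the disc, as noted in \cite[Theorem 11.2]{McM}.

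Under either hypothesis, then, the conclusion of Proposition \ref{rigid} fails. So $\eta_+$ vanishes on every open set on which it is smooth. This is the first assertion. The others follow, because the support of $\eta_+$ contains that of $\mu$, and because a current with continuous potentials gives no mass to proper analytic subsets.
\end{proof}

\begin{remark}
Non-projective examples to which part (ii) applies are given in \cite{McM}. Its conclusion also holds whenever $V=\emptyset$, since otherwise Step 5 would make $\C^2$ a covering of the compact simply connected surface $X$. This includes the very general $(2,2,2)$ surfaces in $(\mathbb{P}^1)^3$ used in \cite{FT1}, which contain no $(-2)$-curves. On the other hand, Step 1 differentiates $\eta_+$. So we do not recover the variant for merely continuous forms noted in a remark of \cite{FT1}, nor the theorems of \cite{CD,FT2}, which only assume that $\mu$ is absolutely continuous.
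\end{remark}

\begin{remark}\label{group}
The definition of a Kummer example in \cite{FT1} mentions only $G=\{\pm1\}$. We have allowed any finite group, as in the theorem of \cite{CD} which is invoked there, and this is necessary. Let $A=(\C/\Z[\sqrt{-2}])^2$ and $J(z_1,z_2)=(-z_2,z_1)$. The automorphism $3+2\sqrt{-2}\,J$ commutes with $J$ and has eigenvalues $3\pm2\sqrt2$. It induces a hyperbolic automorphism of the projective $K3$ surface resolving $A/\langle J\rangle$, whose eigencurrents are smooth off $V$. Here $Y=A/\langle J\rangle$ has a singular point of type $A_3$, so it is not the quotient of a torus by $\pm1$.
\end{remark}

\end{document}
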